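# Pseudoholomorphic curves of every genus in ℝ × (S¹ × S²)

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article treats pseudoholomorphic curves of arbitrary genus in the symplectization of Taubes' overtwisted contact form on $S^1\times S^2$. For every choice of asymptotic data it determines the genera that occur. They fill an interval whose upper end is given by Pick's formula for a lattice polygon. The moduli spaces are shown to have the expected dimension, and the double points of their generic members are counted. The moduli spaces of spheres are known to be manifolds; in each positive genus there is one that is not.

## 1 Introduction

The aim of this article is to extend to all genera the study of pseudoholomorphic subvarieties in $X=\mathbb R\times(S^1\times S^2)$ that Taubes began in [T1]. This geometry models the neighborhood of a vanishing circle of a self-dual harmonic 2-form on a 4-manifold. Its subvarieties therefore govern the behavior near such circles of the curves that one would like to count there.

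Theorems A.1–A.4 of [T1] describe the moduli spaces of smallest index, which contain only disks, cylinders and three-holed spheres, and count the double points of the latter. The sequels [T2, T3] cover all punctured spheres. They show that the moduli spaces are smooth, decide when they are non-empty, and parametrize them. In positive genus, [T2] supplies a formal dimension and a local description as a zero set, and Wendl's criterion [W] gives smoothness at curves with few critical points. This leaves open which positive genus moduli spaces are non-empty, what their true dimension is, and whether they are smooth. All three questions are answered here.

Let $s$ and $t$ be the coordinates on $\mathbb R$ and $S^1=\mathbb R/2\pi\mathbb Z$, let $(\theta,\varphi)$ be spherical angles, and put $c=\cos\theta$. The contact form is
$$\alpha=-(1-3c^2)\,dt-\sqrt6\,c\sin^2\theta\,d\varphi .$$
Define two vectors in the $(t,\varphi)$ plane by
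$$R=\frac{(1-3c^2,\ \sqrt6\,c)}{(1+3c^4)^{1/2}},\qquad V=\frac{(-\sqrt6\,c\sin^2\theta,\ 1-3c^2)}{(1+3c^4)^{1/2}} .$$
The almost complex structure of [T1] is given by $J\partial_s=R$ and $J(\sin\theta\,\partial_\theta)=V$. An *HWZ subvariety* is a closed pseudoholomorphic subvariety on which $d\alpha$ has finite integral. The loci $\theta=0$ and $\theta=\pi$ are called the *polar cylinders*. The determinant of two plane vectors is written $[P,Q]$.

Let $C$ be an irreducible HWZ subvariety that is not $\mathbb R$-invariant. Remove from its model curve the points on the polar cylinders. The result, $\Sigma$, is a closed surface $\bar\Sigma$ of genus $g$ with $N$ punctures. At the $i$th puncture, $\theta$ has a limit $\theta_i$. Integrating $(dt,d\varphi)/2\pi$ around the puncture, with the boundary orientation from $\Sigma$, gives $Q_i\in\mathbb Z^2$. These pairs form a data set in the following sense.

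**Definition 1.1** A *data set* $\mathcal P$ is a list of $N$ pairs $(\theta_i,Q_i)\in[0,\pi]\times(\mathbb Z^2\setminus0)$ with $\sum Q_i=0$, such that $[R(\theta_i),Q_i]$ is negative if $\theta_i=0$, zero if $0<\theta_i<\pi$, and positive if $\theta_i=\pi$.

- An entry is *polar* if $\theta_i\in\{0,\pi\}$. Otherwise it is *concave* or *convex* according as $Q_i$ is a positive or negative multiple of $R(\theta_i)$. The number of concave entries is $N_+$, and $n=N-N_+$.
- $\mathcal P$ is *positive* if its largest and smallest angles differ, neither belongs to a concave entry, and for every $\sigma$ strictly between them
$$w(\sigma)=-\sum_{\theta_i<\sigma}[R(\sigma),Q_i]>0 .$$

Concave and convex entries record ends where $s\to\infty$ and $s\to-\infty$ respectively. A polar entry with $Q_i=(0,\pm m)$ records an intersection of multiplicity $m$ with a polar cylinder. The other polar entries record ends.

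Order the entries as follows: the concave ones by increasing angle, those with $\theta_i=\pi$, the convex ones by decreasing angle, and those with $\theta_i=0$. Within each polar group arrange that $[Q_i,Q_k]\ge0$ for $i<k$. Let $m_i$ be the greatest common divisor of the components of $Q_i$, and set
$$G(\mathcal P)=1+\tfrac12\sum_{i<k}[Q_i,Q_k]-\tfrac12\sum_i m_i. \tag{1.1}$$
If the polygon with successive edges $Q_1,\dots,Q_N$ is embedded and runs counterclockwise, then $G$ is the number of its interior lattice points, by Pick's theorem. The polygon need not be convex.

**Theorem B.1** *Let $\mathcal P$ be a data set and $g\ge0$. The following are equivalent:*

- *There is an irreducible HWZ subvariety of genus $g$, not $\mathbb R$-invariant, whose ends and whose intersection numbers with the two polar cylinders are those given by $\mathcal P$.*
- *$\mathcal P$ is positive and $g\le G(\mathcal P)$.*

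Let $\mathfrak M_g(\mathcal P)$ denote the moduli space of genus $g$ subvarieties with data $\mathcal P$ and labeled punctures. Its formal dimension is
$$I=2g-2+2n+N_+ .$$
If the $Q_i$ are all parallel, only the invariant disks and cylinders of [T1] occur (Proposition 5.1). The next theorem covers the other cases. As in [T1], $m_C$ denotes the number of double points of $C$ after perturbation to a generic symplectic immersion.

**Theorem B.2** *Suppose that the $Q_i$ span $\mathbb R^2$.*

- *$\mathfrak M_g(\mathcal P)$ has topological dimension $I$ near each of its points. The curves with $\Sigma$ immersed form a dense open subset, and this subset is a smooth manifold.*
- *A dense set of curves are immersed, with all self-intersections transverse and $m_C=G(\mathcal P)-g$.*
- *Every curve has $m_C\le G(\mathcal P)-g$. In particular, all curves of genus $G(\mathcal P)$ are embedded.*

For the data of Theorem A.2 in [T1], formula (1.1) is the double point formula of Theorem A.4 there. So three-holed curves with these ends exist in exactly the genera from zero up to that number.

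The next theorem shows that the smoothness result [T2, Theorem 1.2] extends to no positive genus.

**Theorem B.3** *For every $g\ge1$ there is a data set with $2g+2$ convex entries, two concave entries and no polar entries such that $\mathfrak M_g(\mathcal P)$ has an open subset homeomorphic to*
$$\mathbb R^{2g+1}\times\{(a,b)\in\mathbb R^{2g+2}\times\mathbb R^{2g+2}:|a|=|b|\}.$$
*In particular, this moduli space is not a topological manifold.*

In Theorems A.2 and A.3 of [T1] the data determine the component. This also fails in positive genus. Write $2\mathcal P$ for the data set with every $Q_i$ doubled.

**Theorem B.4** *Let $\mathcal P$ be positive and without polar entries. If $1\le g\le G(\mathcal P)$, then $\mathfrak M_g(2\mathcal P)$ is disconnected.*

The components are not classified here. The existence of spheres is quoted from [T2] and not reproved.

Several earlier ideas are used. The algebraic prototypes of Theorems B.1 and B.2 are the genus formula for Newton polygons [K] and Zariski's theorem on nodal curves [Z]. Lattice polygons were brought into torus-invariant contact geometry by Hutchings and Sullivan [HS1, HS2], and the linear model in Section 6 is essentially their Dehn twist model. The degree argument for transversality and the treatment of critical points follow [HLS, IS, W]. Counting double points by translation comes from [T1, Section 5h]. The second variation at a cusp is due to Shevchishin [Sh], and the invariant in Theorem B.4 is that of Lang and Tyomkin [LT].

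The rest of the article is arranged as follows. Section 2 shows that the curves are Lagrangian for an auxiliary symplectic form and deduces that positivity is necessary. Section 3 proves that immersions are dense, even near obstructed curves. Section 4 counts double points and proves Theorem B.2. Section 5 proves Theorems B.1 and B.4, and Section 6 proves Theorem B.3.

## 2 Asymptotics

This section fixes coordinates, describes the infinitesimal deformations of a curve as closed 1-forms, and proves that positivity is necessary.

### (a) The equation and the ends

Put $y=\ln\tan(\theta/2)$, $\xi=(s,y)$ and $x=(t,\varphi)$. The complement of the polar cylinders is then $X^\circ=\mathbb R^2\times T$, with $T=\mathbb R^2/2\pi\mathbb Z^2$. Let $A(y)$ be the matrix with columns $R$ and $V$. A map $u=(\xi,x)$ from $(\Sigma,j)$ is pseudoholomorphic exactly when
$$dx\circ j=A(y)\,d\xi. \tag{2.1}$$
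Direct computation gives $\det A=1$ and, with a prime denoting $d/dy$,
$$\kappa:=[R',R]=\sqrt6\,\sin^2\theta\,\frac{1+3c^2}{1+3c^4}>0 .$$
As $A$ is a smooth function of $c=-\tanh y$, it has limits as $y\to\pm\infty$, and its derivatives are $O(e^{-2|y|})$. Write $y_i\in[-\infty,\infty]$ and $A_i$ for the values at $\theta_i$.

Near the $i$th puncture, use a holomorphic coordinate $\zeta=\rho+i\tau\in[0,\infty)\times\mathbb R/2\pi\mathbb Z$. Then for some $\delta>0$, and with all derivatives,
$$u=(\xi_i+\rho A_i^{-1}Q_i,\ x_i+\tau Q_i)+O(e^{-\delta\rho}). \tag{2.2}$$
At non-polar punctures this is [T1, Propositions 2.2 and 2.3]. At polar ones it is the logarithm of the leading asymptotic term [T2, Section 1.C], [Sf], or of the leading Taylor term at an intersection point.

A *curve* means a solution of (2.1) and (2.2) with $y$ non-constant. It is *simple* if it is somewhere injective, and every curve is a branched cover of a simple one. Simple curves, up to reparametrization, are the same as irreducible HWZ subvarieties that are not $\mathbb R$-invariant. The circle $\tau\mapsto x_i+\tau Q_i$ in $T$ is denoted by $\gamma_i$.

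### (b) Variations as closed 1-forms

Consider the symplectic form
$$\Omega=dt\wedge d\varphi-ds\wedge dy .$$
Because $\det A=1$, it obeys $\Omega(J\cdot,J\cdot)=-\Omega$. So both $\Omega$ and $\Omega'=\Omega(J\cdot,\cdot)$ vanish on every complex line. Explicitly, $\Omega'=ds\wedge[R,dx]+dy\wedge[V,dx]$, whence
$$d\Omega'=\vartheta\wedge\Omega,\qquad \vartheta=[R',dx].$$

Let $v$ be a variation of a curve $u$ that solves (2.1) to first order, with $j$ allowed to vary. Put $\beta=\Omega(v,du\,\cdot)$, so that $\Omega'(v,du\,\cdot)=\beta\circ j$. Differentiating $u^*\Omega=u^*\Omega'=0$ with Cartan's formula gives
$$d\beta=0,\qquad d(\beta\circ j)=u^*\vartheta\wedge\beta. \tag{2.3}$$
This is an equation of Cauchy–Riemann type for the $(1,0)$ part of $\beta$. Its coefficients are smooth even where $du=0$. Let $K$ be its space of solutions that are bounded in the cylindrical metric.

A constant vector $a$ in the span of $\partial_s,\partial_t,\partial_\varphi$ preserves $J$, and so gives an element $\beta_a\in K$. One has $\beta_{\partial_s}=-dy$, and $\beta_a=[a,dx]$ when $a$ is tangent to $T$.

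On the $i$th end write $\beta=\operatorname{Re}(f\,d\zeta)$. Up to exponentially small coefficients, (2.3) reads
$$(\partial_\rho+i\partial_\tau)f=\mu_i\operatorname{Re}f,\qquad \mu_i=[R'(y_i),Q_i]. \tag{2.4}$$
Here $\mu_i$ is positive, negative or zero at concave, convex or polar punctures respectively. The separated solutions of (2.4), and their *orders*, are:

- $d\tau$ and $e^{\mu_i\rho}d\rho$, of order $0$;
- $d(e^{\lambda\rho}\cos(k\tau-\tau_0))$ with $k\ge1$ and $\lambda^2-\mu_i\lambda=k^2$. The order is $k$ for the negative root $\lambda=\lambda_k$, and $-k$ for the positive root.

In each case $f$ is nowhere zero, and its winding number is minus the order.

The standard theory of such operators [W, Section 2], [Sf] gives two facts about a non-zero solution with at most exponential growth. Its zeros are isolated and have positive order. On each end it equals a non-zero model solution with a single exponent, up to relatively small error, and this defines its order at the puncture. Comparing winding numbers,
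$$\sum_{z\in\bar\Sigma}\operatorname{ord}_z\beta=2g-2+N. \tag{2.5}$$

The following maximum principle is used twice. Suppose that $0\ne d\phi\in K$. By (2.3), $\phi$ has no local extrema. At a puncture where $d\phi$ has positive order, $\phi$ has a finite limit and takes values on both sides of it. The order is always positive at a concave puncture, since $d\tau$ is not exact and $e^{\mu_i\rho}d\rho$ is not bounded.

### (c) Positivity

**Proposition 2.1** *The data set of any curve is positive. In particular, $n\ge2$.*

**Proof** Apply the maximum principle to $y$. Its range is the open interval between the extreme values of the $y_i$, and neither of these belongs to a concave puncture.

Let $\sigma$ be a regular value of $\theta$ other than the $\theta_i$. Orient its level set as the boundary of $\{\theta\le\sigma\}$. The class of this level set in $H_1(T)$ is $-\sum_{\theta_i<\sigma}Q_i$. By (2.1), $[R,dx]=-dy\circ j$, so
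$$2\pi w(\sigma)=\int_{\theta=\sigma}[R,dx]=\int_{\theta=\sigma}|dy| .$$
Every level in the range contains a point where $dy\neq0$. So the integral has a positive lower bound for all nearby regular $\sigma$. Finally, $w$ is continuous, because $[R(\theta_i),Q_i]=0$ at non-polar entries. ∎

## 3 Deformations

Subsection (a) computes the dimensions of some subspaces of $K$, and (b) relates $K$ to the moduli space. The main result is Proposition 3.4 in (c), which asserts that immersions are dense.

### (a) Vanishing conditions

For an effective divisor $E$ on $\bar\Sigma$, let $K(-E)\subset K$ consist of the forms with order at least $E$. Let $E_+$ be the number of concave punctures in the support of $E$.

**Proposition 3.1** *One has $\dim K(-E)=I-2\deg E+E_++h$ with $h\geq 0$. Moreover,*

- *$h=0$ if $\deg E-E_+<n$;*
- *$h\le1$ if $\deg E=n$ and $E_+=0<N_+$.*

*The same holds if the zeroth order terms of (2.3) are changed on a compact set.*

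**Proof** Impose the conditions at the punctures by exponential weights, and those in $\Sigma$ by twisting the bundle. Deform each $\mu_i$ to zero, keeping the weight between the exponents of consecutive orders. The index becomes that of $\bar\partial$ on a line bundle of degree $2g-2+N-\deg E$ over $\bar\Sigma$, which is $2g-2+2N-2\deg E$. One correction is needed. At a concave puncture outside $E$, boundedness excludes one of the two solutions of order zero. So the index is $I-2\deg E+E_+$, and $h$ is the dimension of the cokernel.

The cokernel consists of complex functions $\psi$ that solve the adjoint equation. Its model on an end is (2.4) with $-\mu_i$ in place of $\mu_i$. At a point with multiplicity $k$ in $E$, the order of $\psi$ is at least $-k$ if the point is in $\Sigma$, and at least $1-k$ if it is a puncture. The exception is a concave puncture outside $E$. There the order is at least zero, and the term of order zero is confined to a real line.

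These lower bounds add up to $n-\deg E+E_+$, while the orders of a non-zero $\psi$ add up to zero. This proves the first point. In the second case, every non-zero $\psi$ has order exactly zero at each concave puncture, so $h\le1$. ∎

**Corollary 3.2** *One has $\dim K=I$, and $K(-z)\ne K$ for each $z\in\Sigma$. If $N\ge3$, then also:*

(i) *$\dim K(-z-z')\le I-3$ for $z,z'\in\Sigma$.*

(ii) *At any given puncture, some element of $K$ has order exactly one.*

(iii) *The map $K\to H^1(\Sigma;\mathbb R)$ is onto.*

**Proof** Recall that $n\ge2$, and note that $N\geq3$ forces $n\ge3$ or $N_+>0$. All but (iii) then follow from Proposition 3.1. For (ii), compare $K(-p)$ with $K(-2p)$ at the puncture $p$.

Since $\dim H^1(\Sigma;\mathbb R)=I-(n-1)$, it suffices for (iii) to show that the functions $\phi$ with $d\phi\in K$ form a space of dimension at most $n$. Assign to $\phi$ its limit at each convex puncture and the limit of $\phi/\rho$ at each polar one. If the dimension exceeds $n$, there is a non-zero $\phi$ that vanishes at some point of $\Sigma$, and for which $n-1$ of these $n$ numbers vanish and the last is non-negative. It takes negative values, as it has no local minimum. Its infimum is therefore attained in $\Sigma$ or at a puncture of positive order. The maximum principle forbids both. ∎

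### (b) The moduli space

Fix a curve $u$ with $2g-2+N>0$, and let $Z$ be the divisor of zeros of $du$. Choose a Teichmüller slice of complex structures that agree with $j$ near the punctures and near $Z$.

Consider maps $u+v$ with $v=\sum\chi_ic_i+v_0$. Here $\chi_i$ is a cutoff function for the $i$th end, and $c_i\in\mathbb R^4$ is a constant whose $y$ component vanishes unless the puncture is polar. The term $v_0$ lies in the Sobolev space $H^3_\delta$ with weight $e^{\delta\rho}$, for a small $\delta>0$. Then
$$\mathcal F=dx\circ j-A(y)\,d\xi$$
is a smooth map to the $H^2_\delta$ space of $\mathbb R^2$-valued 1-forms. When $u$ is simple, the nearby zeros of $\mathcal F$ form a neighborhood of $u$ in $\mathfrak M_g(\mathcal P)$; compare [W, Section 3]. By elliptic regularity, the number of derivatives used is immaterial.

The linearization $L$ of $\mathcal F$ has index $I$. Indeed, for constant $A$ and unrestricted $c_i$ the index is that of $\bar\partial$ on $\bar\Sigma\times\mathbb C^2$ plus the dimension of the slice. This is $(4-4g)+(6g-6+2N)$. For the actual $A$, the limiting operator on an end is triangular, with $\bar\partial$ in the tangent direction and (2.4) in the normal direction. So one mode is lost at each concave puncture.

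Write $\pi(v)=\Omega(v,du\,\cdot)$.

**Proposition 3.3** *The map $\pi$ sends $\ker L$ to $K(-Z)$, and its kernel has dimension $2\deg Z$. If $\deg Z<n$, then $L$ is onto and $\pi(\ker L)=K(-Z)$. This is so for immersions and for all curves of genus zero.*

**Proof** The tangent planes are Lagrangian, so $\pi(v)=0$ exactly when $v=du(\mathsf w)$ off $Z$ for a vector field $\mathsf w$. Such a $v$ solves the linearized equation exactly when the variation of $j$ is $\mathcal L_{\mathsf w}j$. Then $\mathsf w$ is holomorphic near the punctures and vanishes at them, and it is meromorphic near $Z$ with poles bounded by $Z$.

The tangent space of the slice is the first cohomology of the sheaf of vector fields vanishing at the punctures, and this sheaf has no sections. So each polar part along $Z$ occurs for exactly one $\mathsf w$. The corresponding $v$ is a bounded solution near $Z$, hence smooth. This gives the dimension $2\deg Z$.

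If $\deg Z<n$, Proposition 3.1 gives $\dim\ker L\le I$, and the second assertion follows. When $g=0$, the form $dy$ vanishes on $Z$ and at the concave punctures. So $\deg Z\le n-2$ by (2.5). ∎

### (c) Immersions are dense

**Proposition 3.4** *Let $u\in\mathfrak M_g(\mathcal P)$ with $2g-2+N>0$. Then $u$ is a limit of immersions, and $\mathfrak M_g(\mathcal P)$ has topological dimension $I$ near $u$.*

The point is that $L$ need not be onto. The proof constructs an open map to $\mathbb R^I$, by an argument of the kind used in [Ch]. It needs the following form of Sard's theorem.

> **(3.1)** Let $\Psi$ and $F$ be smooth maps from a manifold to Euclidean spaces. The points of $\Psi^{-1}(0)$ at which $dF|_{\ker d\Psi}$ is not onto are sent by $F$ to a set of measure zero.

To see this, take a point where $d\Psi$ has rank $k$, and choose $k$ components of $\Psi$ with independent differentials there. Their zero set is locally a submanifold. Its tangent space is $\ker d\Psi$ at each point of $\Psi^{-1}(0)$ where the rank is $k$. Apply Sard's theorem to $F$ on countably many such submanifolds.

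**Proof of Proposition 3.4** There are four steps.

**Step 1** Take a small ball in $X^\circ$ about the image of an injective immersed point of $u$. Choose a family $J_e$, with $e\in\mathbb R^m$ and $J_0=J$, that agrees with $J$ outside the ball and whose first order variations span $\operatorname{coker}L$. This is the standard transversality argument [MS, Proposition 3.2.1]. The pairs $(e,u')$ near $(0,u)$ with $u'$ a $J_e$-holomorphic curve then form a manifold $\mathcal M$ of dimension $d=I+m$. All these $u'$ are simple.

Let $\Omega_e$ be the $J_e$-anti-invariant part of $\Omega$. It is non-degenerate, so every 3-form is the wedge product of a unique 1-form with $\Omega_e$. The derivation of (2.3) therefore goes through, with different zeroth order terms on a compact set. So do Propositions 3.1 and 3.3. The resulting operators are onto and vary continuously in norm. Hence their $I$-dimensional kernels $K'$ vary continuously over $\mathcal M$.

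**Step 2** For a compactly supported 2-form $\varsigma$ on $X^\circ$, define the smooth function $F_\varsigma=\int u'^*\varsigma$ on $\mathcal M$. Write $d\varsigma=\eta\wedge\Omega_e$. On $\ker de$,
$$dF_\varsigma(v)=-\int u'^*\eta\wedge\pi(v).$$
The right side defines a functional on all of $K'$.

At $u$, these functionals separate the elements of $K$. Indeed, near an injective immersed point, a non-zero $\beta$ is $\pi(v)$ for a non-zero normal field $v$, and a suitable $\varsigma$ supported there detects $v$. Choose $I$ of the functions whose functionals form a basis of $K^*$, and call the resulting map $\Pi$. After shrinking $\mathcal M$, the functionals form a basis of every $K'^*$.

Put $\Phi=(e,\Pi):\mathcal M\to\mathbb R^d$. Then $\ker d\Phi=\ker\pi$ at each point, which has two consequences:

- Every $dF_\varsigma$ vanishes on $\ker d\Phi$.
- $d\Phi$ is either invertible or of rank at most $d-2$.

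By (3.1), each $F_\varsigma$ sends a fiber of $\Phi$ to a set of measure zero. It is thus constant on any connected subset of the fiber. The values of all the $F_\varsigma$ determine the image of $u'$, and so determine the simple curve up to finitely many points of the slice. Hence the fibers of $\Phi$ are totally disconnected.

**Step 3** It follows that $u$ has arbitrarily small, relatively compact, open neighborhoods $U\subset\mathcal M$ with $\Phi(u)\notin\Phi(\partial U)$. Let $B$ be an open ball about $\Phi(u)$ that misses $\Phi(\partial U)$. Let $Y$ be the compact set of critical values of $\Phi|_{\bar U}$.

A smooth map sends the set where its rank is at most $d-2$ to a set of Hausdorff dimension at most $d-2$ [F, Theorem 3.4.3]. So $B\setminus Y$ is connected and dense in $B$. Over it, $\Phi|_U$ is a proper local diffeomorphism.

The domain of this local diffeomorphism is not empty. Otherwise $d\Phi$ would be singular on the open set $U\cap\Phi^{-1}(B)$, and the constant rank theorem would give an arc in a fiber. So it is onto $B\setminus Y$, and $\Phi(U)\supset B$. In particular, $\Pi(U\cap\{e=0\})$ contains an open subset of $\mathbb R^I$.

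**Step 4** If $u'$ has a critical point $z$, then $\pi(\ker de)\subset K'(-z)\ne K'$. So $d\Pi|_{\ker de}$ is not onto. By (3.1), the non-immersed curves in $\{e=0\}$ have $\Pi$-image of measure zero. Thus $U\cap\{e=0\}$ contains immersions.

The moduli space is an $I$-manifold near these, so its dimension near $u$ is at least $I$. A map of a compact metric space with totally disconnected fibers does not lower dimension [HW, Theorem VI 7]. Applied to $\Pi$, this gives the opposite inequality. ∎

## 4 The number of double points

This section proves Theorem B.2. The double points are counted by intersecting a curve with one of its translates, once the ends have been put in general position.

### (a) Generic ends

Fix a puncture. Write $Q_i=m_iP$, and choose $P^*\in\mathbb Z^2$ with $[P,P^*]=1$. Define coordinates $W_1,W_2\in\mathbb C/2\pi i\mathbb Z$ on $X^\circ$ by $A_i\xi+ix=W_1P+W_2P^*$. They induce the complex orientation, and $\Omega=-\operatorname{Re}(dW_1\wedge dW_2)$.

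By (2.2), a translation and an exponentially small change of $\zeta$ present the end as
$$W_1=m_i\zeta,\qquad W_2=h(\zeta),$$
where $h$ converges exponentially to a constant. A variation $\dot h$, and in particular translation by $P$, gives
$$\beta=m_i\operatorname{Re}(\dot h\,d\zeta),\qquad [P,dx]=-\operatorname{Re}(\partial_\tau h\,d\zeta). \tag{4.1}$$
As $\partial_\tau h$ has mean zero on each circle, $[P,dx]$ has positive order at this puncture.

Say that a curve has *generic ends* if the following hold:

- **(E1)** $\gamma_i\cap\gamma_k=\emptyset$ whenever $i\ne k$ and $Q_k$ is a positive multiple of $Q_i$.
- **(E2)** For each $i$, the form $[Q_i,dx]$ has order exactly one at the $i$th puncture.

**Lemma 4.1** *If the $Q_i$ span $\mathbb R^2$, the curves with generic ends are open and dense among the immersions in $\mathfrak M_g(\mathcal P)$.*

**Proof** The immersions form a manifold with tangent space $K$. The circle $\gamma_i$ is determined by $[x_i,P]$ modulo $2\pi$. The derivative of this quantity along $\beta$ is the period of $\beta$ around the puncture divided by $2\pi m_i$. By Corollary 3.2(iii), there is a $\beta$ with periods $1$ and $-1$ at any two given punctures. So (E1) is open and dense.

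Condition (E2) is open, since the winding number on a fixed large circle is locally constant and bounds the order. Suppose that it fails at one puncture throughout an open set. There, by (4.1),
$$H(\rho)=h(\rho+i\pi)-h(\rho)=O(e^{\lambda_2\rho}).$$
By Baire's theorem, this bound is uniform on a smaller open set.

Along a smooth path of curves in that set, every derivative of $H(\rho)$ in the path parameter is bounded uniformly in $\rho$. The interpolation inequality
$$|\dot H|\le C_k\big(\|H\|_\infty^{1-1/k}\|H^{(k)}\|_\infty^{1/k}+\|H\|_\infty\big)$$
then gives $\dot H=O(e^{(1-1/k)\lambda_2\rho})$ for every $k$. But Corollary 3.2(ii) supplies a tangent vector of order one at the puncture. For this vector, $|\dot H|$ is asymptotic to a positive multiple of $e^{\lambda_1\rho}$. This is a contradiction, since $\lambda_2<\lambda_1<0$. ∎

### (b) The count

Fix $a\in\mathbb R^2$, tangent to $T$ and parallel to none of the $Q_i$.

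**Lemma 4.2** *For any curve $u$ and all small $\epsilon\ne0$, the intersection number in $X^\circ$ of $u$ with $u+\epsilon a$ is $\sum_{i<k}[Q_i,Q_k]$.*

**Proof** In the $\xi$ plane the ends are asymptotic to rays with directions $A_i^{-1}Q_i$. The order of Section 1 is their counterclockwise order. Two rays fail to stay apart only if the corresponding vectors are positive multiples of each other, and in that case $\gamma_i$ is disjoint from $\gamma_k+\epsilon a$. So all intersections lie over a large disk $D$.

The intersection number in $D\times T$ depends only on the two boundaries. Indeed, two chains with the same boundary differ in homology by a multiple of a fiber, and the other chain misses some fiber. The number is also unchanged by homotopies that keep the boundaries disjoint. So take the boundaries to be $\sum\{b_i\}\times\gamma_i$ and $\sum\{b_i'\}\times(\gamma_i+\epsilon a)$. Here $b_1,b_1',b_2,b_2',\dots$ are distinct points in counterclockwise order on $\partial D$, and $\gamma_i$ carries the class $Q_i$.

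Choose interior points $o',o$ close to $\partial D$, so that they follow $b_N'$ and precede $b_1$ in this order. Bound the first cycle by the cylinders $[o,b_i]\times\gamma_i$ and a chain in the fiber over $o$. Bound the second likewise, using $o'$. The segments $[o,b_k]$ and $[o',b_i']$ cross exactly when $i<k$. Each crossing contributes $[Q_i,Q_k]$ times a universal sign.

To find the sign, take $A$ to be the identity and use the curve $\{z=1\}\cup\{w=1\}$ in $(\mathbb C^*)^2$. It meets its translate twice. Its polygon is the unit square, for which the sum is $2$. So the sign is positive. ∎

**Proposition 4.3** *A simple immersion with generic ends has $m_C=G(\mathcal P)-g$.*

**Proof** By (E2) and (4.1), for fixed $0<\tau_0<2\pi$ and large $\rho$, the function $h(\zeta+i\tau_0)-h(\zeta)$ is nowhere zero and has winding number $-1$. So each end is embedded. By (E1), distinct ends are eventually a positive distance apart. The two conditions also show that at a point on a polar cylinder the subvariety has one branch, on which $dt\ne0$. So $m_C$ is the finite number of self-intersections in $X^\circ$, counted in pairs and with multiplicity.

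Cut each end at a large $\rho_0$, and count intersections with $u+\epsilon a$ for small $\epsilon$. The form $\beta_a$ has order zero at every puncture. So by (2.5), the normal component of $a$ has $2g-2+N$ zeros, counted with multiplicity. The compact part therefore contributes $2g-2+N+2m_C$.

On the $i$th end write $a=a_1P+a_2P^*$, where $a_2\ne0$. The intersections there are the zeros of the functions
$$h\big(\zeta+i(2\pi k+\epsilon a_1)/m_i\big)-h(\zeta)-i\epsilon a_2,\qquad k=0,\dots,m_i-1 .$$
Each has winding number zero as $\rho\to\infty$. At $\rho_0$ the winding number is zero for $k=0$, and $-1$ for the other $k$. So the end contributes $m_i-1$. Lemma 4.2 now gives
$$2g-2+2m_C+\sum_i m_i=\sum_{i<k}[Q_i,Q_k],$$
which is the assertion. ∎

### (c) Proof of Theorem B.2

The first point follows from Propositions 3.3 and 3.4. For the second, start from an immersion with generic ends. It has finitely many tangencies, and these must be removed.

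Suppose that the branches at $z$ and $z'$ are tangent. If every element of $K$ had equal normal components at $z$ and $z'$, then $K(-z-z')$ would have codimension at most two. This contradicts Corollary 3.2(i). So a generic $\beta\in K$ has unequal normal components at every tangency. Follow a path of curves with parameter $r$ and initial velocity $\beta$.

Write two tangent branches as graphs over their common tangent plane, with coordinate $\mathsf z$. Let $\Delta_r(\mathsf z)$ be their difference. By the similarity principle there is $k\ge2$ such that $|\Delta_0|\le C|\mathsf z|^k$ and $|d\Delta_0|\ge C^{-1}|\mathsf z|^{k-1}$. Also $\partial_r\Delta_r\neq0$ at $\mathsf z=0$, $r=0$. At a zero of $\Delta_r$ one therefore has $|r|\le C'|\mathsf z|^k$, and so $d\Delta_r\ne0$ when $r\neq0$ is small. The two tangent planes are then distinct complex lines, hence transverse.

No other double points appear along the path. The old ones persist with the same total multiplicity, and the total is constant by Proposition 4.3. This proves the second point.

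For the third, approximate $C$ by curves of the kind just found. Near the singular points of $C$, these are perturbations of the sort that define $m_C$ in [T1, Section 3a]. So they have at least $m_C$ double points. ∎

## 5 Existence

Data with parallel vectors are treated first. In the remaining cases the curves are built from spheres by smoothing one double point at a time.

### (a) Parallel data

If all the $Q_i$ are multiples of a primitive vector $P$, then $G=1-\frac12\sum m_i$. This is zero if $N=2$ and $m_1=m_2=1$, and negative otherwise.

**Proposition 5.1** *For such data, $\mathfrak M_g(\mathcal P)$ is non-empty exactly when $\mathcal P$ is positive and $g=G(\mathcal P)=0$. Its members are invariant under translation by $P$.*

**Proof** Suppose that $\mathfrak M_g(\mathcal P)$ is non-empty. If $2g-2+N>0$, it contains an immersion $u$ by Proposition 3.4. The normal component of $a$ then has a zero of positive order, so $u$ meets $u+\epsilon a$. By positivity of intersections, this contradicts Lemma 4.2.

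So $g=0$ and $N=2$. The form $[P,dx]$ has positive order at both punctures, and therefore vanishes by (2.5). By (4.1), the curve is invariant and each end covers its image $m_i$ times. As the curve is simple, $m_i=1$.

Conversely, let the entries be $(\theta_1,-P)$ and $(\theta_2,P)$ with $\theta_1<\theta_2$. Positivity says that $[R,P]>0$ between these angles. A solution of $d\xi/d\rho=A(y)^{-1}P$ in this range has $dy/d\rho=[R,P]$, so it runs from $\theta_1$ to $\theta_2$. Then $(\xi(\rho),\tau P)$ is the required curve. ∎

### (b) Spheres

The input from [T2] is the following consequence of its Theorem 1.3.

> **(5.1)** If $\mathcal P$ is positive and the $Q_i$ span $\mathbb R^2$, there is a curve of genus zero with the ends and the total polar intersection numbers of $\mathcal P$.

That theorem asserts existence for data that obey conditions (1–14)–(1–18) of [T2]. Here is the translation. An end on which $s\to\pm\infty$ has the integer pair $\pm Q_i$ in [T2]. Then (1–14) and (1–15) are the conditions on a data set in Definition 1.1. Condition (1–16) is void for spanning data, and (1–17) is the condition on the extreme angles.

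The first five items of (1–18) label the edge containing an angle $\sigma$ by $Q_e=-\sum_{\theta_i<\sigma}Q_i$. The last item asks that $[R,Q_e]>0$ at the bivalent vertices. It also asks that the second component of $Q_e$ be non-negative on certain edges that contain $\pi/2$. Both follow from positivity, as $R(\pi/2)=(1,0)$.

For some parallel data, such as three convex ends $P,P,-2P$, the conditions of [T2] hold although Proposition 5.1 allows only multiple covers. For this reason (5.1) is used only to produce a map, and simplicity is checked directly.

**Lemma 5.2** *If the $Q_i$ span $\mathbb R^2$, every curve of genus zero is a limit of simple ones with the same data.*

**Proof** By Proposition 3.3, the nearby curves form a manifold of dimension $I$. One that is not simple is a cover of some degree $k\ge2$ of a simple sphere. Mark the invariants of the latter with primes. Then $n'\ge2$, $N'\ge3$ and $N_+\le kN_+'$.

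The cover has $b=N-2-k(N'-2)$ branch points in $\Sigma$, counted with multiplicity. Such covers form countably many smooth families, each of dimension at most $I'+2b$. But
$$I-I'-2b=2(k-1)(N'-2)-(N_+-N_+')\ge(k-1)(2n'+N_+'-4)>0 .$$
So they have measure zero. ∎

### (c) Smoothing a double point

**Proposition 5.3** *Suppose that $u\in\mathfrak M_g(\mathcal P)$ is an immersion with a transverse double point $u(z_+)=u(z_-)$. Then $\mathfrak M_{g+1}(\mathcal P)$ contains a curve that is uniformly close to $u$, with a neck in place of this double point.*

**Proof** This is the usual gluing argument, as in [MS, Chapter 10] and [Si], set in the present function spaces.

**Step 1** Treat $z_\pm$ as two more punctures, with $Q=0$ and unrestricted constants $c_\pm\in\mathbb R^4$. Enlarge the slice by diffeomorphisms that move $z_\pm$ and are translations near them. The index is now $I+4$.

After subtracting a motion of $z_\pm$, any element of the kernel extends over these points to an element of $\ker L$. So the kernel has dimension $I+4$, and the new operator is onto. The motions alone give every value of $c_+-c_-$, because the branches are transverse. So its restriction $L_0$ to the subspace $c_+=c_-$ is also onto. Fix a right inverse of $L_0$.

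**Step 2** Let $\zeta_\pm=\rho_\pm+i\tau_\pm$ be cylindrical coordinates at $z_\pm$. For large $\ell$, form a surface of genus $g+1$ with a neck on which $\zeta_++\zeta_-=2\ell$. Let $u_\ell$ equal $u$, except that it is cut off to the constant $u(z_\pm)$ where $|\rho_+-\ell|\le2$.

On the neck use the weight $e^{\delta\min(\rho_+,\rho_-)}$ and one common constant $c\in\mathbb R^4$, regarded as a separate unknown. Then $\|\mathcal F(u_\ell)\|=O(e^{-(1-\delta)\ell})$. The second derivative of $\mathcal F$ is bounded on a ball of fixed radius, independently of $\ell$.

**Step 3** Given a 1-form on the glued surface, split it by a partition of unity across $|\rho_+-\ell|\le1$. Regard the result as a form on the punctured surface, and apply the right inverse of $L_0$. On each of the two half-cylinders, multiply the decaying part of the answer by a cutoff function. This should equal $1$ for $\rho_\pm\le\ell+2$, vanish for $\rho_\pm\ge3\ell/2$, and have derivatives of size $O(1/\ell)$. Add the two pieces on the neck, and keep $c$ and the slice parameter.

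The glued weight is at most each of the original weights, so this operator is uniformly bounded. Where the two pieces overlap, all the linearizations differ from one constant coefficient operator by $o(1)$. The terms that involve $c$ differ by $O(e^{-(1-\delta)\ell/2})$ in norm. So the operator is a right inverse up to an error that tends to zero with $1/\ell$.

Hence the linearization at $u_\ell$ has a uniformly bounded right inverse. Newton's method gives a zero of $\mathcal F$ whose distance from $u_\ell$ tends to zero. It has the data $\mathcal P$, and it is simple because an injective point of $u$ persists. ∎

### (d) Proofs of Theorems B.1 and B.4

**Proof of Theorem B.1** Neither positivity nor $G$ depends on how a total polar intersection number is divided among entries. Proposition 5.1 settles the parallel case, so suppose that the $Q_i$ span.

If a subvariety exists, then $\mathcal P$ is positive by Proposition 2.1, and $g\le G$ by Theorem B.2. Conversely, let $\mathcal P$ be positive. Then (5.1) and Lemma 5.2 give a simple curve of genus zero. Given a simple curve of genus $g<G$, Theorem B.2 gives an immersion with the same data and a transverse double point. Proposition 5.3 then gives a simple curve of genus $g+1$. ∎

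**Proof of Theorem B.4** Say that a curve with data $2\mathcal P$ *lifts* if the image of $H_1(\Sigma)$ in $H_1(T)=\mathbb Z^2$ lies in $2\mathbb Z^2$. This condition is open and closed. Spheres lift, and they exist by Theorem B.1.

Let $u$ be a curve of genus $g'<G(\mathcal P)$ that lifts. By Section 4, it can be assumed immersed, with generic ends and transverse double points. The proof of Proposition 4.3 applies equally to its lift to $\mathbb R^2\times\mathbb R^2/4\pi\mathbb Z^2$. So $u$ has $G(2\mathcal P)-g'$ double points, and exactly $G(\mathcal P)-g'>0$ of them are double points of the lift. There are others, since
$$G(2\mathcal P)-G(\mathcal P)=3(G(\mathcal P)-1)+\sum m_i>0 .$$
Smoothing a double point of the first kind gives a curve that lifts. Smoothing one of the second kind gives a curve that does not. By induction, both sorts of curve occur in each genus from $1$ to $G(\mathcal P)$. ∎

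## 6 A singular point in each positive genus

This section proves Theorem B.3. Fix $g\ge1$ and put $n=2g+2$. A sphere with many cusps is found for a linear model equation and then moved to $X$. A double cover of it is the singular point.

Sections 2b, 3a and 3b apply to any smooth $A$ with $\det A=1$ and $\kappa>0$, as long as there are no polar entries. In genus zero they also apply to real vectors $Q_i$, with $x$ multivalued. Both extensions are used below.

### (a) The model sphere

Take
$$A_*(y)=\begin{pmatrix}1&0\\-y&1\end{pmatrix}.$$
With $x=(x_1,x_2)$, equation (2.1) says that $s+ix_1$ is holomorphic and that $dx_2\circ j=dy-y\,ds$. The second equation can be solved for $x_2$ exactly when
$$\Delta y=\nabla s\cdot\nabla y. \tag{6.1}$$

Choose distinct real numbers $p_1,\dots,p_n$. On $\Sigma=\mathbb C\setminus\{p_i\}$ set $s+ix_1=\sum\log(z-p_i)$. This function has $n-1$ critical points, all real and simple. Choose $n-2$ of them, $z_1,\dots,z_{n-2}$.

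For any real numbers $y_i$, equation (6.1) has a bounded solution with limit $y_i$ at $p_i$ that is invariant under conjugation. To get one, solve the Dirichlet problem on $\{|s|\le\ell\}$ with value $y_i$ on the small circle about $p_i$ and zero on the large circle, and let $\ell\to\infty$ along a subsequence. The maximum principle bounds these solutions. The solution $e^s$ is a barrier at each $p_i$.

Modulo constants, the bounded invariant solutions thus form a space of dimension at least $n-1$. For such a solution, the vanishing of $dy$ at a real point is one linear condition. So some non-constant solution has $dy=0$ at $z_1,\dots,z_{n-2}$.

Separation of variables on the ends gives (2.2). The result is a curve $u_*$ with $n$ convex punctures, where $Q_i=-(1,-y_i)$, and one concave puncture at $\infty$. By the maximum principle the $y_i$ are not all equal, so the $Q_i$ span. The critical divisor of $u_*$ is $z_1+\dots+z_{n-2}$. There are no other critical points, since $dy$ has at most $n-2$ zeros in $\Sigma$.

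### (b) Cusps

Let $z$ be a holomorphic coordinate centered at a simple zero of $du$. For $b\in\mathbb C$, let $v_b$ be the image under $du$ of the real vector field $b/z$. It is a bounded solution of the linearized equation, hence smooth, and $v_{ib}=Jv_b$. The vectors $v_b(0)$ fill a complex line $\Theta$.

As $du(0)=0$, the derivative $dv_b(0)$ is complex linear, and it is also complex linear in $b$. Call the point an *ordinary cusp* if $dv_1(0)$ does not take values in $\Theta$. The form $\Omega$ is the real part of a complex volume form, so at an ordinary cusp
$$\Omega(v_b,dv_b\,\cdot)|_{z=0}=\operatorname{Re}(\mathsf c\,b^2dz),\qquad \mathsf c\ne0. \tag{6.2}$$

**Lemma 6.1** *Let $u$ be a sphere with $n$ convex punctures, one concave puncture, spanning $Q_i$, and $n-2$ simple critical points.*

- *These points are ordinary cusps.*
- *The conditions $du(z_k)=0$, on pairs consisting of a nearby curve and nearby points $z_k$, are cut out transversally.*
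- *No two regular points have the same tangent plane in $\mathbb R^4$.*

**Proof** For $a\neq0$ in the span of $\partial_s,\partial_{x_1},\partial_{x_2}$, the form $\beta_a$ is not zero. Indeed, either it has a non-zero period, or it is a multiple of $dy$. By (2.5) it has just one zero beyond $Z$. Every 2-plane in $\mathbb R^4$ contains such an $a$. This proves the third point.

If a critical point is not an ordinary cusp, then $v_b$ lies in $\Theta$ up to $O(|b||z|^2)$. So $du$ takes values in $\Theta$ up to $O(|z|^3)$. For $a\in\Theta$, the form $\beta_a$ then has two zeros beyond $Z$. This proves the first point.

The condition at $z_k$ is the vanishing of one partial derivative of $u$, a vector in $\mathbb R^4$. Moving $z_k$ changes this vector by an arbitrary element of $\Theta_k$. Next take the element of $\ker\pi$ with polar part $b/z$ at $z_k$ and no other poles. It changes the vector by an arbitrary element modulo $\Theta_k$, because the cusp is ordinary. It changes the vectors at the other $z_l$ only within $\Theta_l$. This proves the second point. ∎

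Spheres are unobstructed by Proposition 3.3. So the implicit function theorem shows that $u_*$ persists, with its $n-2$ cusps, under small changes of $A$ and of the vectors $Q_i$ subject to $\sum Q_i=0$. Here the limit $y_i$ is the nearby zero of $[R,Q_i]$. Subtracting a reference map with the required ends and periods puts all of these problems in fixed Banach spaces. Only the values of $A$ on a compact interval matter.

### (c) From the model to $X$

Return to the matrix $A$ of Section 2. Given $y_0\le0$ and $\eta>0$, put $S=\operatorname{diag}(1/\kappa(y_0),\eta)$. The substitution $\xi=(0,y_0)+S\tilde\xi$, $x=A(y_0)S\tilde x$ turns (2.1) into the same equation with matrix
$$\tilde A(\tilde y)=S^{-1}A(y_0)^{-1}A(y_0+\eta\tilde y)\,S .$$
Its lower left entry is $[R(y_0),R(y_0+\eta\tilde y)]/(\eta\,\kappa(y_0))$. Each derivative of $A$ near $y_0$ is $O(\kappa(y_0))$, and $\kappa$ is bounded. Hence $\tilde A\to A_*$ smoothly on compact sets as $\eta\to0$, uniformly in $y_0\le0$. Fix $\eta$ small enough for the persistence statement to apply.

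A class $Q\in\mathbb Z^2$ becomes
$$\tilde Q=\big(\kappa(y_0)[Q,V(y_0)],\ \eta^{-1}[R(y_0),Q]\big).$$
As $y_0\to-\infty$, one has $\kappa(y_0)\to0$ and $R(y_0)\to R_0=(-1,\sqrt{3/2})$. The slope of $R_0$ is irrational, so there are two independent integer vectors with $|[R_0,Q]|$ as small as desired. For very negative $y_0$, their images $\tilde Q$ are both short. So the rescaled lattice, and each of its cosets, becomes as dense as desired.

The $n$ convex vectors of $u_*$ can therefore be approximated by vectors that come from the coset $(\frac12,0)+\mathbb Z^2$. As $n$ is even, the resulting concave vector lies in $\mathbb Z^2$. This gives a $J$-holomorphic sphere with $n-2$ ordinary cusps in the quotient of $X^\circ$ by the translation $t\mapsto t+\pi$. It is simple, by the third point of Lemma 6.1.

The spheres with its data form a manifold of dimension $2n-1$. By the second point of Lemma 6.1, those that keep $g+1\le n-2$ chosen cusps form a submanifold $\mathcal S$ of dimension
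$$2n-1-2(g+1)=2g+1 .$$
The same transversality shows that a generic nearby member of $\mathcal S$ has no other critical points. Shrink $\mathcal S$ to a neighborhood of such a member.

Now take preimages in $X^\circ$. Each is a double cover of the sphere, branched at the $n$ convex punctures. It is a simple curve of genus $g$ with $n$ convex ends, two concave ends, and $n$ ordinary cusps $z_1,\dots,z_n$. Its index is $I=2g+2n$. Regard $\mathcal S$ as a family of these curves, and fix $u\in\mathcal S$.

### (d) The local structure

A non-zero element of $\ker\pi$ destroys one of the cusps to first order, as in the proof of Lemma 6.1. So $T\mathcal S\cap\ker\pi=0$, and $\dim\ker L\ge(2g+1)+2n=I+1$. On the other hand, Proposition 3.1 gives $\dim K(-Z)\le I-2n+1$. By Proposition 3.3, at every point of $\mathcal S$,
$$\ker L=T\mathcal S\oplus\ker\pi,\qquad \dim\operatorname{coker}L=1,\qquad \dim K(-Z)=I-2n+1 .$$

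Form the manifold $\mathcal M$ of Section 3c with $m=1$. The moduli space near $u$ is the zero set of the function $e$ on $\mathcal M$. Both $e$ and $de$ vanish along $\mathcal S$. It remains to compute the Hessian of $e$ on $\ker\pi$, which is identified with $\mathbb C^n$ by the residues $b_k$ at the cusps.

Write $\beta=\operatorname{Re}(f\,dz)$ near each $z_k$. The evaluation $K\to\mathbb C^n$, $\beta\mapsto(f(z_k))$, has kernel $K(-Z)$. So its image is a real hyperplane, the kernel of a functional
$$\Lambda(\beta)=\operatorname{Re}\sum_k\psi_kf(z_k).$$
By Proposition 3.1, evaluation at any $n-1$ of the points is onto. Hence every $\psi_k$ is non-zero.

Take a path $(e_r,u_r)$ in $\mathcal M$ through $(0,u)$ whose initial velocity is the element $v\in\ker\pi$ with residues $(b_k)$. Put $\beta_r=\Omega_{e_r}(\partial_ru_r,du_r\,\cdot)$, and let $D_r$ be the operator in (2.3) for $(e_r,u_r)$. The derivation of (2.3) gives
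$$D_r\beta_r=\dot e_r\,\Gamma_r .$$
The term $\Gamma_r$ comes from the $e$ derivatives of $\Omega_e$ and $\Omega_e'$. It is compactly supported, and $\Gamma_0$ does not depend on the path. Since $\beta_0=0$ and $\dot e_0=0$, differentiation at $r=0$ gives $D_0\dot\beta=\ddot e\,\Gamma_0$.

Consider the vector space of pairs $(\beta,q)$, with $\beta$ bounded and $q\in\mathbb R$, such that $D_0\beta=q\Gamma_0$. On it, $\Lambda(\beta)$ vanishes whenever $q=0$. So $\Lambda(\beta)=C_0q$ for a constant $C_0$.

As $du(z_k)=0$, the value of $\dot\beta$ at $z_k$ is $\Omega(v,dv\,\cdot)$. By (6.2) this is $\operatorname{Re}(\mathsf c_kb_k^2dz)$, since the regular part of the vector field contributes only terms in $\Theta_k$. Therefore
$$C_0\,\ddot e=\operatorname{Re}\sum_{k=1}^n\psi_k\mathsf c_k\,b_k^2 .$$
The right side is a non-degenerate quadratic form of signature $(n,n)$. In particular $C_0\ne0$.

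By the Morse–Bott lemma, the zero set of $e$ near $u$ is the product of $\mathbb R^{2g+1}$ with the cone $\{|a|=|b|\}\subset\mathbb R^n\times\mathbb R^n$. The link of this cone is $S^{n-1}\times S^{n-1}$, which does not have the homology of a sphere. So the local homology at $u$ is not that of a manifold. This proves Theorem B.3. ∎
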